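\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Color}{\textnormal{\textsc{Coloring}}}
\newcommand{\Dual}{\textnormal{\textsc{Dual Coloring}}}
\newcommand{\SetCover}{\textnormal{\textsc{Set Cover}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title{Graph Coloring Below $(n+\omega)/2$ via Parity Pools}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\Dual{} asks whether an $n$-vertex graph can be properly colored with $t=n-k$ colors. Akmal and Koana solved it in randomized $O^*(2^{3k/2})$ time and exponential space. We lower the exponent to essentially
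\[
p=n+\omega-2t=k-(t-\omega),
\]
where $\omega$ is the clique number: we solve $t$-\Color{} deterministically in $O^*(2^{p+o(p)})$ time and polynomial space. On yes-instances $p$ is at most $k$, and it can be far smaller.

The same algorithm improves their $O^*(64^k)$ bound for $(\omega+\overline\mu-k)$-\Color{} to $O^*(4^{k+o(k)})$, where $\overline\mu$ is the matching number of the complement. For every fixed proportion between $n$, $\omega$ and $t$ with $p=\Omega(n)$, a base smaller than $2$ would give a $(2-\eps)^n$ algorithm for the chromatic number.

The proof uses the recent subexponential algorithms for counting the solutions of sparse constraint systems. To apply them, we show that in a graph with small independence number, a perfect matching requirement can be replaced by a few parity conditions.
\end{abstract}

\section{Introduction}

A proper coloring of a graph gives different colors to the two endpoints of every edge, and $t$-\Color{} asks whether $t$ colors suffice. On $n$ vertices, inclusion--exclusion solves the problem in $O^*(2^n)$ time~\cite{BHK}, where $O^*$ hides factors polynomial in $n$. Much faster algorithms are now available for fixed $t$~\cite{Pratt,AfterETH}. When $t$ is part of the input, we know of no algorithm with a base below $2$.

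\paragraph{Coloring Below a Guarantee.}
One can do better when $t$ is close to a number of colors that always suffices. The distance from $t$ to this guarantee then serves as the parameter. A stronger guarantee gives a smaller parameter, and so a harder algorithmic task.

\paragraph{Dual Coloring.}
The guarantee $n$ leads to $(n-k)$-\Color{}, or \Dual{}. Chor, Fellows and Juedes~\cite{CFJ} gave it a linear kernel, and the work of Gutin et al.~\cite{GMOW} yields a randomized $O^*(4^k)$ algorithm. Akmal and Koana~\cite{AK} improved this to $O^*(2^{3k/2})$, matching the dependence on $k$ that Alferov et al.~\cite{ABB} obtained for $(n-k)$-\SetCover{}. They also introduced the guarantee $\omega+\overline\mu$, where $\omega$ is the clique number and $\overline\mu$ is the size of a maximum matching in the complement. They solved $(\omega+\overline\mu-k)$-\Color{} in $O^*(2^{6k})$ time. Both of their algorithms are randomized and use exponential space.

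\paragraph{A Guarantee Below Both.}
We start from a classical bound; see~\cite{BD}.

\begin{observation}\label{obs:guarantee}
Every graph is colorable with at most $(n+\omega)/2$ colors, and $(n+\omega)/2\le\omega+\overline\mu$.
\end{observation}
\begin{proof}
The vertices missed by a maximum matching of the complement form a clique, so $n-2\overline\mu\le\omega$. This is the second assertion. One color for each matching edge and each missed vertex gives $n-\overline\mu\le(n+\omega)/2$ colors.
\end{proof}

Our parameter is $n+\omega-2t$, twice the distance from this guarantee. Since $\omega$ is hard to compute, the algorithm receives an upper bound on the parameter.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an $n$-vertex graph $G$ and integers $t,p\ge0$, runs in $O^*(2^{p+o(p)})$ time and polynomial space. It accepts only if $G$ is $t$-colorable. It accepts whenever $G$ is $t$-colorable and $n+\omega(G)-2t\le p$.
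\end{theorem}

This improves both algorithms of~\cite{AK}.

\begin{corollary}\label{cor:dual}
\Dual{} can be solved deterministically in $O^*(2^{k+o(k)})$ time and polynomial space. If it is known that $\omega\le(n-k)-d$, where $0\le d\le k$, then the time is $O^*(2^{(k-d)+o(k-d)})$.
\end{corollary}

\begin{corollary}\label{cor:strong}
$(\omega+\overline\mu-k)$-\Color{} can be solved deterministically in $O^*(4^{k+o(k)})$ time and polynomial space.
\end{corollary}

For example, $(\delta n)$-\Color{} takes $2^{(1-\delta)n+o(n)}$ time, which is the linear dependence on $\delta$ asked for in~\cite{AK}. If $\omega=o(n)$ and $\delta\le1/2$, the time drops to $2^{(1-2\delta)n+o(n)}$, exponentially below $2^k$.

\paragraph{Hardness Results.}
We do not obtain $O^*((2-\eps)^k)$ time on all instances of \Dual{}. That would break the $2^n$ barrier for the chromatic number. So would a smaller base in Theorem~\ref{thm:main}, even for a single proportion between $n$, $\omega$ and $t$.

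\begin{theorem}\label{thm:hard}
Fix $x,y\ge0$ and $0<\eps<1$. Each of the following algorithms would allow us to compute the chromatic number in $O^*((2-\eps')^n)$ time for some $\eps'>0$:
\begin{enumerate}
\item an $O^*((2-\eps)^k)$ algorithm for \Dual{};
\item an $O^*((4-\eps)^k)$ algorithm for $(\omega+\overline\mu-k)$-\Color{};
\item an $O^*((2-\eps)^p)$ algorithm for $t$-\Color{}, given $p=n+\omega-2t$, on the instances with $|\omega-xp|\le\eps p$ and $|t-\omega-yp|\le\eps p$.
\end{enumerate}
\end{theorem}

\subsection{Technical Overview}

We work in the complement $H$ of $G$. There we must decide whether $\theta(H)\le t$, where $\theta$ is the least number of cliques covering all vertices.

Akmal and Koana pack triangles greedily. A large packing gives a solution. A small one gives a set whose deletion leaves a triangle-free graph, and they spend a factor $2$ on each vertex of that set. For our parameter this method gives $O^*(8^p)$ time. Packing cliques of size $s$ instead reduces the deleted set from $3p$ vertices to $p/(1-2/s)$. As they observe, however, the problem on the remaining graph is NP-hard already for $s=4$.

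We handle that NP-hard part in $2^{o(p)}$ time, using the counting algorithms behind the recent refutation of the Exponential Time Hypothesis (Proposition~\ref{prop:csp}). These need a description of nearly linear size in $p$. Our preprocessing leaves up to $O(p^2)$ vertices, most of which have to be covered by a perfect matching. We therefore divide those vertices into classes, called \emph{pools}, and require only that an even number be left in each pool. The following lemma solves the relaxed problem.

Here and below, $q$ is a sufficiently large integer, $\lambda=\lceil\log_2q\rceil$, and $s=\lceil\lambda^{1/8}\rceil$. In the application $q=32p$.

\begin{lemma}\label{lem:key}
Fix a constant $c$. Suppose we are given an integer $\tau$, a graph $H$ on at most $q^2$ vertices, and
\begin{itemize}
\item disjoint vertex sets $S$ and $F$ such that $|S|\le q$ and $H[F]$ is triangle-free;
\item a set $U\subseteq S$ such that $H[S\setminus U]$ has no clique of size $s$;
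\item a partition of $F$ into at most $q\lambda^c$ pools.
\end{itemize}
Call $T\subseteq F$ \emph{feasible} if $|T|\le q$, every pool contains an even number of vertices of $T$, and $2\theta(H[S\cup T])-|T|\le\tau$. We can find a feasible set, or determine that none exists, deterministically in $2^{|U|+o(q)}$ time and polynomial space.
\end{lemma}

The algorithm for Theorem~\ref{thm:main} has three steps.

\begin{description}
\item[Step 1: Reduce and Pack.]
Crown reductions and greedy packings either solve the instance or give sets $U\subseteq S$ with $|U|\le p+o(p)$ and $|S|=O(p)$. The graph $H-S$ is triangle-free, has a perfect matching $M$, and has independence number $O(p)$.

\item[Step 2: Reserve Edges.]
Some optimal cover uses all but $O(p)$ edges of $M$. We guess a well-spread set $R\subseteq M$ among the edges it uses, and keep their endpoints out of $F$.

\item[Step 3: Solve and Refine.]
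We apply Lemma~\ref{lem:key} and try to match the leftover vertices. If this fails, Tutte's theorem shows how to split a pool, and we try again. The reserved edges ensure that the number of pools stays nearly linear in $p$.
\end{description}

\paragraph{Comparison with the Subexponential Set Cover Algorithms.}
\SetCover{} with sets of bounded size can be solved in subexponential time, as shown by Koana, Kumabe and Nederlof~\cite{KKN}; see also Chen, Mao and Zhang~\cite{CMZ}. With a linear kernel, this solves \Dual{} in $O^*(2^{o(k)})$ time on graphs of bounded independence number. It does not give Theorem~\ref{thm:main}, since color classes can be large and $n$ can be much larger than $p$.

Two ideas in the proof of Lemma~\ref{lem:key} come from~\cite{KKN}: containers for canonical solutions, and a block encoding of a sparse instance. We prove both in the form we need. The opening case distinction follows~\cite{AK}, and the reserved edges are in the spirit of the absorbing method~\cite{RRS}.

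\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and cited results. Section~\ref{sec:key} proves Lemma~\ref{lem:key}, and Section~\ref{sec:matching} proves the facts about matchings behind Steps 2 and 3. The theorems and corollaries are proved in Section~\ref{sec:main}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General Notation.}
Besides $\lambda$ and $s$, we use
\[
b=\lceil\lambda^{1/4}\rceil\qquad\text{and}\qquad h=\lceil q/\lambda^2\rceil .
\]
To \emph{guess} an object means to try all possibilities one after another. Guessing $O(h)$ of at most $q^2$ vertices costs a factor $2^{O(q/\lambda)}=2^{o(q)}$. The \emph{norm} of a vector in $\NN^a$ is the sum of its entries. There are $\binom{a+N}{N}$ such vectors of norm at most $N$.

\paragraph{Graph Notation.}
We write $\alpha(H)$ for the independence number, $N(A)$ for the set of vertices with a neighbor in $A$, and $N[A]=A\cup N(A)$. A graph $G$ is $t$-colorable exactly when its complement $H$ has $\theta(H)\le t$, and $\alpha(H)=\omega(G)$. A cover by cliques can always be shrunk to a partition.

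\paragraph{Matchings.}
We use two classical theorems; see~\cite{LP}.

\begin{proposition}[Tutte]\label{prop:tutte}
A graph of even order with no perfect matching has a vertex set $B$ whose deletion leaves at least $|B|+2$ components. Such a set can be found in polynomial time.
\end{proposition}

\begin{proposition}[Kotzig]\label{prop:kotzig}
If a nonempty graph has exactly one perfect matching, then some edge of that matching is a bridge.
\end{proposition}

\paragraph{Sparse Counting.}
Subexponential algorithms for sparse satisfiability were announced in October 2026 in preprints of OpenAI and of Anthropic. We use the version in the preprint of Gaspers, restricted to Boolean variables. It is the only recent result that we use without proof.

\begin{proposition}[{\cite[Theorem 27]{Gaspers}}]\label{prop:csp}
Let $f_1,\dots,f_m$ be functions of Boolean variables with values in a commutative ring. Suppose their arities are at most $B$ and sum to $L$. Then the sum of $\prod_if_i$ over all assignments can be computed deterministically, in polynomial space, with $2^{O(L/\sqrt{\log(2+L/B)})}$ operations beyond reading the input. A ring operation or an evaluation of one $f_i$ counts as one operation.
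\end{proposition}

Our sums are nonnegative integers with polynomially many bits, so we can work modulo a large power of two. We will always have
\begin{equation}\label{eq:sparse}
L=O(q\lambda^{1/3})\qquad\text{and}\qquad B\le q^{4/5}.
\end{equation}
The number of operations is then $2^{o(q)}$. Indeed, the exponent is $O(q^{9/10})$ if $L\le q^{9/10}$, and it is $O(L/\sqrt\lambda)$ otherwise.

\section{Modulators with Parity Pools}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
It suffices to decide whether a feasible set exists. We can then delete vertices from $F$ for as long as the answer stays positive, and the set that remains is feasible.

We describe the correct guesses in terms of a feasible set $T$ and a partition $\cC$ of $S\cup T$ into $r=\theta(H[S\cup T])$ cliques. First guess $r\le2q$ and $j=|T|\le q$, subject to $2r-j\le\tau$.

\paragraph{Signatures.}
As in color-coding~\cite{AYZ}, we label the vertices of $F$ so that those of $T$ get distinct labels. Take a polynomial-size universal family of hash functions with $q\lambda^2$ values~\cite{CW}. Some member has at most $\binom q2/(q\lambda^2)\le h/2$ colliding pairs in $T$. Guess this member and the at most $h$ vertices in those pairs. Give each of these vertices a fresh label, and label the other vertices by their hash values.

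Let $\Omega$ be a set of coordinates consisting of the vertices of $S$, the labels, the pools, and two counters. Thus $|\Omega|\le q\lambda^{O(1)}$. The \emph{signature} $\sigma(C)\in\NN^\Omega$ of a clique $C\subseteq S\cup F$ records
\begin{itemize}
\item which vertices of $S$ lie in $C$;
\item how many vertices of $C\cap F$ have each label, and how many lie in each pool;
\item the number $1$ in the first counter, and $|C\cap F|$ in the second.
\end{itemize}
The signature of a list of cliques is the sum of their signatures.

Each coordinate outside $U$ has a set of \emph{allowed} values. These are $1$ for a vertex of $S\setminus U$, either $0$ or $1$ for a label, any even number for a pool, and $r$ and $j$ for the respective counters. A list of cliques is \emph{valid} if it covers $U$ and its signature has an allowed value in every other coordinate.

For the correct guesses, $\cC$ is valid. Conversely, for any guesses, the vertices of $F$ that appear in a valid list form a feasible set. Indeed, each appears only once, because its label does. So there are $j$ of them, with an even number in each pool, and together with $S$ they are covered by $r$ cliques.

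\paragraph{Large Cliques.}
Call a clique \emph{small} if it has at most $b$ vertices in $S$, and \emph{large} otherwise. There are at most $q/b$ large cliques in $\cC$. Guess their number $r_1$, and the restriction $y$ of their total signature to $\Omega\setminus U$.

Every clique has at most $s-1$ vertices in $S\setminus U$ and at most two in $F$. Hence $y$ has norm at most $(s+6)q/b=O(q\lambda^{-1/8})$. The number of choices for $y$ is therefore $2^{O(q\lambda^{-1/8}\log\lambda)}=2^{o(q)}$.

\paragraph{Small Cliques.}
A \emph{packing} is a set of nonempty small cliques whose signature is at most $1$ on $S$ and on the labels. Fix an order on the small cliques. Of two packings, call the one containing the last clique of their symmetric difference the later one. This is a total order. A packing is \emph{canonical} if it is the earliest with its signature.

Every subset of a canonical packing is canonical. Otherwise we could replace the subset by an earlier packing with the same signature. The total signature would be unchanged, so no clique would be repeated, and we would get an earlier packing.

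\begin{claim}\label{cl:containers}
In $2^{o(q)}$ time and polynomial space we can list sets $\cK$ of at most $q\lambda^{O(b)}$ small cliques each, such that every canonical packing is contained in one of them.
\end{claim}
\begin{proof}
Let $\nu(\cA)$ be the number of canonical packings that have at most $h$ members and contain $\cA$. Such a packing is determined by its signature, which has norm at most $(b+7)h$. As $|\Omega|/h\le\lambda^{O(1)}$, the least integer $d\ge1$ with $d^h\ge\nu(\emptyset)$ is at most $\lambda^{O(b)}$. For each canonical $\cA$ with $|\cA|<h$, output
\[
\cK_\cA=\{C:\nu(\cA\cup\{C\})\ge\nu(\cA)/d\}.
\]
Since $\sum_C\nu(\cA\cup\{C\})\le h\nu(\cA)$ and $\nu(\cA)\ge1$, we have $|\cK_\cA|\le hd$.

Given a canonical packing, start with $\cA=\emptyset$. While some member of the packing lies outside $\cK_\cA$, add it to $\cA$. Each addition divides $\nu(\cA)$ by more than $d$. After $h$ additions we would have $\nu(\cA)<1$, although $\cA$ itself is counted. So the process stops earlier, with the packing inside $\cK_\cA$.

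There are $2^{O(hb\lambda)}=2^{o(q)}$ sets of at most $h$ small cliques. Hence canonicity and $\nu$ can be computed by exhaustive search within the stated bounds.
\end{proof}

Replace the small cliques of $\cC$ by the canonical packing with the same signature. The list stays valid. Guess a set $\cK$ from Claim~\ref{cl:containers} that contains this packing.

\paragraph{Inclusion--Exclusion.}
Create a set $Y$ of tokens, with $y_e$ tokens of kind $e$ for each $e\in\Omega\setminus U$. Note that $|Y|=o(q)$. A \emph{marked clique} is a clique $C\subseteq S\cup F$ together with a set of tokens that contains exactly $\sigma(C)_e$ tokens of each kind $e$. For $X\subseteq U\cup Y$ define two numbers.
\begin{itemize}
\item Let $a(X)$ count the sequences of $r_1$ marked cliques whose tokens and vertices in $U$ all lie in $X$, and which hold $|Y|$ tokens in total, counted with multiplicity.
\item Let $z(X)$ count the subsets of $\cK$ whose signature $x$ satisfies three conditions: $x_e=0$ for $e\in U\setminus X$; $x_e\le1$ for $e\in U\cap X$; and $x_e+y_e$ is allowed for each $e\notin U$.
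\end{itemize}
By inclusion--exclusion,
\begin{equation}\label{eq:ie}
\sum_{X\subseteq U\cup Y}(-1)^{|U|+|Y|-|X|}\,a(X)\,z(X)
\end{equation}
counts the pairs of a sequence counted by $a(U\cup Y)$ and a subset counted by $z(U\cup Y)$ that together cover $U\cup Y$.

In such a pair every token is held exactly once. The marked cliques therefore have signature $y$ outside $U$, and the combined list is valid. Conversely, for the correct guesses, distributing the tokens among the large cliques of $\cC$ gives such a pair. So a feasible set exists if and only if \eqref{eq:ie} is positive for some choice of the guesses.

\begin{claim}\label{cl:count}
Both $a(X)$ and $z(X)$ can be computed in $2^{o(q)}$ time and polynomial space.
\end{claim}
\begin{proof}
We first count the cliques of any graph on at most $q$ vertices within these bounds. While some vertex has at least $b$ non-neighbors, branch: either discard it, or take it and discard its non-neighbors. The second option is used at most $q/b$ times on any branch, so there are $2^{O(q\log b/b)}$ leaves. At a leaf, use one Boolean variable for each remaining vertex and one binary constraint for each non-edge. The arities sum to at most $qb$, so \eqref{eq:sparse} holds.

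The number $a(X)$ is the coefficient of $\xi^{|Y|}$ in $g(\xi)^{r_1}$, where $g$ counts the marked cliques permitted by $X$ according to their number of tokens. To compute $g$, enumerate the $q^{O(s)}$ choices of $D=C\setminus U$. The set $D$ determines $\sigma(C)$ outside $U$, so the number of choices of tokens is a product of binomial coefficients. The choices of $C\cap U$ are the cliques among the common neighbors of $D$ in $X\cap U$, which we count as above.

For $z(X)$, let $m=|\cK|$ and $w=\lceil q^{1/4}\rceil$. Note that $m\le q\lambda^{O(b)}=q^{1+o(1)}$. Split $\cK$ into $w$ \emph{rows} of at most $\lceil m/w\rceil$ cliques each. A row \emph{touches} a coordinate if one of its cliques has a nonzero entry there. The \emph{load} of a coordinate is the number of rows touching it. Each load is at most $w$, and the loads sum to at most $(b+7)m$. So we can greedily split $\Omega$ into $w$ \emph{columns}, each of total load at most $(b+7)m/w+w$.

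Let $\Omega_{uv}$ be the set of coordinates of column $v$ touched by row $u$. For a subset of $\cK$, let $x_{uv}\in\NN^{\Omega_{uv}}$ be the contribution of its cliques in row $u$ to column $v$. A subset counted by $z(X)$ has a signature of norm at most $|S|+3j+r\le6q$. We therefore sum over all choices of norms $n_{uv}$ for the vectors $x_{uv}$ with $\sum n_{uv}\le6q$. There are at most $(6q+1)^{w^2}=2^{o(q)}$ choices.

Fix the norms, and encode each $x_{uv}$ by its lexicographic rank, written in binary. The total number of bits is at most
\[
\sum_{u,v}\left\lceil\log_2\binom{|\Omega_{uv}|+n_{uv}}{n_{uv}}\right\rceil
\le w^2+\log_2\binom{(b+7)m+6q}{6q}=O(qb\log\lambda).
\]
Introduce one constraint for each row $u$. Its value is the number of subsets of the row whose contributions are $x_{u1},\dots,x_{uw}$. Introduce one constraint for each column $v$. Its value is $1$ if $\sum_ux_{uv}$ satisfies the conditions defining $z(X)$ on that column, and $0$ otherwise. All constraints vanish on bit strings that encode no vector. Summing the product of the constraints counts exactly the desired subsets with the chosen norms.

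Each bit occurs in two constraints, so $L=O(qb\log\lambda)$. The encoding of $x_{uv}$ has $O(\lambda|\Omega_{uv}|)$ bits, so every arity is at most $q^{3/4+o(1)}$. Thus \eqref{eq:sparse} holds. Each constraint can be evaluated by exhaustive search in $2^{o(q)}$ time and polynomial space, and Proposition~\ref{prop:csp} applies.
\end{proof}

There are $2^{o(q)}$ choices for the guesses, and \eqref{eq:ie} has $2^{|U|+o(q)}$ terms. Evaluating the terms one at a time by Claim~\ref{cl:count} proves the lemma.
\end{proof}

\section{Matchings in Graphs with Small Independence Number}\label{sec:matching}

We first show that some optimal cover stays close to any given matching. The argument rests on a consequence of Kotzig's theorem.

\begin{lemma}\label{lem:pairs}
Any $\alpha(H)$ disjoint pairs of vertices in a nonempty graph $H$ include a nonempty subfamily whose union induces a graph with a perfect matching.
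\end{lemma}
\begin{proof}
Suppose that $m\ge1$ disjoint pairs have no such subfamily. We show by induction that their union contains an independent set of size $m+1$.

No pair is an edge. Take the graph induced on the union and add the pairs as new edges. They form its only perfect matching, because the old edges of an alternating cycle would perfectly match a subfamily. By Proposition~\ref{prop:kotzig}, some pair is a bridge. So the union splits into two sides with no other edge between them. The sides contain $m_1$ and $m_2$ whole pairs, where $m_1+m_2=m-1$.

Side $i$ has an independent set of size $m_i+1$. This follows by induction if $m_i\ge1$, and otherwise we take the endpoint of the bridge. The union of the two sets is independent in $H$ and has size $m+1$.
\end{proof}

\begin{lemma}\label{lem:near}
Suppose $Q=H-S$ is triangle-free and has a perfect matching $M$. Then there is a union $T$ of edges of $M$ with $|T|\le4|S|+6\alpha(H)$ and
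\[
\theta(H)=\theta(H[S\cup T])+(|V(Q)|-|T|)/2.
\]
\end{lemma}
\begin{proof}
Write $\alpha=\alpha(H)$. Among the minimum partitions of $V(H)$ into cliques, choose one in which as many parts as possible are edges of $M$. Let $T$ be the union of the edges of $M$ that are not parts. The equation holds for this set, and it remains to bound its size.

Let $B$ consist of the vertices of $Q$ that lie in a singleton part or in a part meeting $S$. The singleton parts form an independent set, and each part has at most two vertices in $Q$. Hence $|B|\le2|S|+\alpha$. The parts covering $T\setminus B$ form a matching $M'$ disjoint from $M$.

On $T$, the two matchings form alternating paths and cycles. There is no cycle, since switching along it would put more edges of $M$ into the partition. So there are exactly $|B|/2$ paths. A path with $i$ edges of $M'$ contains $\lfloor i/2\rfloor$ disjoint subpaths $xyzw$ with $xy,zw\in M'$ and $yz\in M$.

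Suppose there are more than $\alpha$ such subpaths in total. Apply Lemma~\ref{lem:pairs} to their pairs of ends $\{x,w\}$. On the resulting subfamily, replace the parts $xy$ and $zw$ by the edges $yz$ and a perfect matching of the ends. This keeps the number of parts and uses more edges of $M$, a contradiction. Therefore $|M'|\le2\alpha+|B|/2$, and
\[
|T|=|B|+2|M'|\le2|B|+4\alpha\le4|S|+6\alpha.\qedhere
\]
\end{proof}

Next we choose the reserved edges. Let $Q$ be a graph with a perfect matching $M$. For $X\subseteq V(Q)$, let $\kappa(X)$ be the number of components of $Q[X]$. For $R\subseteq M$, define the potential
\[
\Phi_R(X)=\kappa(X)-|\{e\in R:e\not\subseteq X\}|.
\]
Call $X$ \emph{saturated} if every vertex of $Q$ outside $X$ has neighbors in at least two components of $Q[X]$.

\begin{lemma}\label{lem:reserve}
There is an absolute constant $c_0$ with the following property. Given $Q$ and $M$ with $|V(Q)|\le q^2$, we can list subsets $R\subseteq M$ deterministically in $2^{o(q)}$ time and polynomial space. If $\alpha(Q)\le q$, then for every set $T$ of at most $q$ vertices, some listed $R$ satisfies:
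\begin{enumerate}
\item no edge of $R$ meets $T$;
\item every saturated $X$ with $\Phi_R(X)\ge0$ has $|V(Q)\setminus X|\le q\lambda^{c_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{link} for a pair $(A_1,A_2)$ of vertex sets is a path in $Q$ with one, two or three vertices that starts in $N[A_1]$ and ends in $N[A_2]$. Its \emph{support} is the set of edges of $M$ that meet it. For each of the $2^{o(q)}$ pairs with $|A_1|,|A_2|\le h$, let $\cL(A_1,A_2)$ be a maximal family of links with disjoint supports, chosen by a fixed greedy rule. Call this family \emph{rich} if it has at least $q\lambda^7$ members.

\paragraph{The List.}
We divide $M$ into $\lambda^2$ groups so that each group contains the supports of more than $2q$ links of each rich family. Consider first a uniformly random division. For one rich family and one group, let $Z$ be the number of these links. Each link is counted independently with probability at least $\lambda^{-6}$, so
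\[
\mathbb E\bigl[2^{2q-Z}\bigr]\le2^{2q}e^{-q\lambda/2}.
\]
The sum of these expectations over all rich families and all groups is less than $1$. The corresponding sum of conditional expectations can be computed exactly in $2^{o(q)}$ time and polynomial space, since each term factors over the links. Assigning the edges one at a time without increasing this sum gives the required division.

List every set obtained from a group by deleting at most $h$ edges. Some group has at most $h$ edges meeting $T$, and we let $R$ be the result of deleting them. Then the first property holds. Moreover, $R$ contains the supports of more than $q$ links of every rich family.

\paragraph{The Second Property.}
Let $X$ be saturated with $\Phi_R(X)\ge0$. At most $\kappa(X)\le\alpha(Q)\le q$ edges of $R$ fail to lie inside $X$. Hence every rich family has a link inside $X$.

Assign the components of $Q[X]$ to two sides $X_1$ and $X_2$, and let $W$ be the set of vertices outside $X$ with neighbors on both sides. Since $X$ is saturated, a random assignment shows that we can arrange $|W|\ge|V(Q)\setminus X|/2$. It suffices to prove that $|W|\le q\lambda^{O(1)}$.

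Suppose $A_1\subseteq X_1$ and $A_2\subseteq X_2$. No link for $(A_1,A_2)$ lies inside $X$, as it would be a path in $Q[X]$ from $X_1$ to $X_2$. So if $|A_1|,|A_2|\le h$, then $\cL(A_1,A_2)$ is not rich. By its maximality, the at most $6q\lambda^7$ endpoints of its support edges meet every link. Larger sets can be cut into pieces of size at most $h$, and each link belongs to some pair of pieces. This proves:
\begin{quote}
If $A_i\subseteq X_i$ and $|A_i|\le q\lambda^{O(1)}$ for $i=1,2$, then some set of $q\lambda^{O(1)}$ vertices meets every link for $(A_1,A_2)$.
\end{quote}

We use this statement three times. Initially let $A_i$ be a maximal independent set of $Q[X_i]$, so that $|A_i|\le q$ and $X_i\subseteq N[A_i]$. In round $j=1,2,3$, take such a set $C_j$ meeting all links for the current pair, and then add $C_j\cap X_i$ to $A_i$ for $i=1,2$.

Consider $v\in W\setminus(C_1\cup C_2)$, with neighbors $x_1\in X_1$ and $x_2\in X_2$. The path $x_1vx_2$ is a link in round 1, so by symmetry we may assume $x_1\in C_1$. Then $vx_2$ is a link in round 2, so $x_2\in C_2$. Then $v$ alone is a link in round 3, so $v\in C_3$. Thus $W\subseteq C_1\cup C_2\cup C_3$, as required.
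\end{proof}

\section{Below Guarantee Parameterizations}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the complement of $G$, and write $\alpha=\alpha(H)$. We refer to $n+\alpha-2t\le p$ as the \emph{promise}. The algorithm accepts only after establishing that $\theta(H)\le t$, whether or not the promise holds.

\paragraph{Step 1: Reduce and Pack.}
We begin with crown reductions~\cite{CFJ}. By Hall's theorem, applied to two copies of $V(H)$, we can find in polynomial time either a permutation that sends every vertex to a neighbor, or a set $A$ with $|N(A)|<|A|$.

In the second case $I=A\setminus N(A)$ is independent and $|N(I)|<|I|$. Take a maximum matching between $I$ and $N(I)$. Keep in $I$ only the vertices reachable by alternating paths from its unmatched vertices. Now $I$ is nonempty and $N(I)$ is matched into $I$, so $|I|$ cliques cover $N[I]$. In any cover, the cliques containing the vertices of $I$ are distinct and lie in $N[I]$. Hence $\theta(H)=|I|+\theta(H-N[I])$. Delete $N[I]$ and decrease $t$ by $|I|$. Both $n$ and $\alpha$ drop by at least $|I|$, so the promise is preserved. Repeat until we obtain a permutation.

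The permutation gives a partition of $V(H)$ into edges and odd cycles. If an edge joins two of the cycles, replace both by a perfect matching of their union. If a cycle has a chord, replace it by a shorter odd cycle and a matching. In the end the cycles are induced and pairwise non-adjacent, so at most $\alpha/2$ of them have length five or more. This gives a cover by at most $n/2+\alpha/4$ cliques. Accept if it has at most $t$ cliques. Otherwise $2t<n+\alpha/2$, and the promise implies
\begin{equation}\label{eq:alpha}
\alpha<2p.
\end{equation}

Next let $D$ be any union of disjoint cliques of size $i\ge3$. Adding a maximal matching of $H-D$ and the remaining single vertices gives a cover by at most $|D|/i+(n-|D|+\alpha)/2$ cliques. If this cover has at most $t$ cliques, we can accept. Otherwise the promise implies
\begin{equation}\label{eq:pack}
(1-2/i)\,|D|<p.
\end{equation}

Apply this test to the union $S_0$ of a maximal packing of triangles. Let $M$ be a maximal matching of $H-S_0$, let $S$ be the set of all vertices not covered by $M$, and let $Q=H-S$. Under the promise, \eqref{eq:alpha} and \eqref{eq:pack} give $|S|\le|S_0|+\alpha<5p$. The triangle-free graph $Q$ has maximum degree at most $\alpha$, and hence at most $\alpha(\alpha+1)$ vertices. With $q=32p$, the promise therefore implies $|S|\le q$ and $n\le q^2$. Reject if either inequality fails. If $q$ is below a suitable absolute constant, finish by exhaustive search.

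Finally, find a maximal packing of $s$-cliques in $H[S]$, in $q^{O(s)}$ time. Apply the same test to its union $U$. If the test does not accept and \eqref{eq:pack} fails, reject. We now have $|U|\le p+o(p)$, and $H[S\setminus U]$ has no clique of size $s$.

\paragraph{Step 2: Reserve Edges.}
For each set $R$ listed by Lemma~\ref{lem:reserve}, run Step 3. There $F$ is the set of vertices of $Q$ not covered by $R$, and $\tau=2t-|V(Q)|$. Reject if no run accepts.

\paragraph{Step 3: Solve and Refine.}
Start with $X=V(Q)$, so that $\Phi_R(X)\ge0$, and repeat the following.
\begin{enumerate}
\item While some vertex of $Q$ outside $X$ has neighbors in at most one component of $Q[X]$, add it to $X$. This does not decrease $\Phi_R(X)$, and it makes $X$ saturated.
\item For each component of $Q[X]$, form a pool from the union of the edges of $M$ inside it. Make every other edge of $M$ a pool of its own. Abandon $R$ if there are more than $q\lambda^{c_0+1}$ pools.
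\item Apply Lemma~\ref{lem:key} with the pools restricted to $F$. Abandon $R$ if there is no feasible set. Otherwise let $T$ be the set returned.
\item If $Q-T$ has a perfect matching, accept. This is correct, since then
\[
\theta(H)\le\theta(H[S\cup T])+(|V(Q)|-|T|)/2\le t.
\]
\item Otherwise $Q[P\setminus T]$ has no perfect matching for some pool $P$. The set $P\setminus T$ has even size, so $P$ is not a single edge and comes from a component $K$ of $Q[X]$. Let $B\subseteq P\setminus T$ be given by Proposition~\ref{prop:tutte}. Replace $X$ by $(X\setminus K)\cup\bigl(P\setminus(T\cup B)\bigr)$.
\end{enumerate}

The last replacement increases $\kappa(X)$ by at least $|B|+1$. An edge of $R$ inside $K$ lies in $P$ and avoids $T$, so it leaves $X$ only if it meets $B$. At most $|B|$ edges do so. Hence $\Phi_R(X)$ increases with every iteration. Since $\Phi_R(X)\le n$, there are at most $n+1$ iterations for each $R$. By Lemmas~\ref{lem:key} and~\ref{lem:reserve}, Steps 2 and 3 take $2^{|U|+o(q)}\le2^{p+o(p)}$ time and polynomial space.

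\paragraph{Completeness.}
Suppose the promise holds and $\theta(H)\le t$. Step 1 does not reject, so assume we reach Step 2. Lemma~\ref{lem:near} gives a union $T^*$ of edges of $M$ with
\[
|T^*|\le4\cdot5p+6\cdot2p=q
\qquad\text{and}\qquad
2\theta(H[S\cup T^*])-|T^*|\le\tau.
\]
Take the set $R$ that Lemma~\ref{lem:reserve} provides for $T^*$. In every iteration of its run, the number of pools is at most $\kappa(X)+|V(Q)\setminus X|\le q+q\lambda^{c_0}$. Also $T^*\subseteq F$, and $T^*$ meets every pool in an even number of vertices, because both are unions of edges of $M$. So a feasible set always exists. This $R$ is never abandoned, and its run ends by accepting.
\end{proof}

If $G$ has bounded independence number, then $U$ is empty for large $p$. On such graphs the algorithm runs in $O^*(2^{o(p)})$ time.

\begin{proof}[Proof of Corollaries~\ref{cor:dual} and~\ref{cor:strong}]
For $t=n-k$ we have $n+\omega-2t=k-(t-\omega)$. Every $t$-colorable graph has $\omega\le t$, so Theorem~\ref{thm:main} with $p=k$ decides \Dual{} on all inputs. If $\omega\le t-d$, take $p=k-d$. For $t=\omega+\overline\mu-k$, Observation~\ref{obs:guarantee} gives $n+\omega-2t\le2k$, so take $p=2k$.
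\end{proof}

\paragraph{Hardness.}
It remains to relate these bounds to the chromatic number.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We must decide whether a graph $G_0$ on $n_0$ vertices is $t_0$-colorable. Compute its clique number $\omega_0$ in $O^*(3^{n_0/3})$ time by listing the maximal cliques. We may assume $\omega_0\le t_0$. The first two cases follow from $n_0-t_0\le n_0$ and $\omega_0+\overline\mu(G_0)-t_0\le n_0/2$.

For the third case, fix a small $\delta>0$. If $t_0\ge\delta n_0$, then Corollary~\ref{cor:dual} solves the instance in $2^{(1-\delta+o(1))n_0}$ time. Suppose instead that $t_0<\delta n_0$. There are triangle-free graphs with arbitrarily small independence ratio~\cite{Erdos}. Restricting one to the vertices of a maximal matching gives a fixed triangle-free graph $J$ that has a perfect matching and satisfies $\alpha(J)\le\delta|V(J)|$. In particular, $\theta(J)=|V(J)|/2$.

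Add to the complement of $G_0$, as new components, $\lfloor xn_0\rfloor$ isolated vertices and $\lfloor2yn_0/|V(J)|\rfloor$ copies of $J$. Increase the number of colors by $1$ for each isolated vertex and by $|V(J)|/2$ for each copy. Both $\theta$ and $\alpha$ add over components. So the new instance is equivalent, we know its clique number, and for large $n_0$ it satisfies
\[
p=(1\pm O(\delta))n_0,\qquad \omega=(x\pm O(\delta))n_0,\qquad t-\omega=(y\pm O(\delta))n_0.
\]
The hidden constants depend only on $y$. For small enough $\delta$ the assumed algorithm applies, and its running time $O^*((2-\eps)^{(1+O(\delta))n_0})$ has base less than $2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We solved $t$-\Color{} with exponent $(1+o(1))(n+\omega-2t)$, deterministically and in polynomial space. The result is purely asymptotic, since the $o(1)$ term decays only as a small power of the logarithm of the parameter. Can this term be removed? Can the same exponent be reached without Proposition~\ref{prop:csp}?

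The main question left open is whether \Dual{} can be solved in $O^*((2-\eps)^k)$ time. In our algorithm the only exponential cost is the inclusion--exclusion over $U$, which is needed for the large color classes. Ryser's inclusion--exclusion bound for the permanent has recently been beaten~\cite{Curticapean}. We do not know how to extend that improvement to partitions into large independent sets.

\end{document}
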